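# Multi-slit interference with entangled which-path records: Sharp limits of the quantum eraser

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantum erasure in $M$-slit interference when the which-path memory is entangled with an uncontrolled environment. For three balanced slits and product records, Kumar, Kadam and Pathak [arXiv:2608.24243] showed that the environment overlaps fix the recoverable coherence. We remove all three assumptions and find a further deficit, which survives even when the environment has no path information. For three slits and a qubit memory, the guaranteed fraction of the coherence allowed by the environment is exactly $1/\sqrt3$. For $M$ slits and records of Schmidt rank $k$, it has exact order $\max\{1/M,1/\sqrt k\}$. Our main result concerns joint measurements of many memories. The recoverable entropic coherence $R$ obeys $\max\{0,H-\chi-\mathcal E\}\le R\le H-\chi$, where $H$ is the path entropy, $\chi$ the path information in the environment and $\mathcal E$ the memory–environment entanglement. We prove that every point of this region can be approached. The proof uses explicit balanced records with $\chi=0$, for which the best eraser returns exactly one bit per photon out of $\log_2M$.

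## I. Introduction

Young's fringes established the wave nature of light, and the debate between Einstein and Bohr turned the same experiment into a test of complementarity. The fringes disappear once another system records the path. Scully and Drühl [1] showed that a suitable measurement of that system restores them in postselected subensembles. With two paths, this works even for a marker prepared in a completely mixed state [2].

Villas-Boas et al. [3] described interference in terms of bright states, which couple to the detector, and dark states, which do not. Kumar, Kadam and Pathak [4] extended this description to three slits, with a controlled memory state $|m_i\rangle$ and an environment state $|e_i\rangle$ attached to each path. They obtained the optimal conditional path coherence

$$\mathcal C^{\rm opt}=\frac{|\eta_{12}|+|\eta_{13}|+|\eta_{23}|}{3},\qquad \eta_{ij}=\langle e_i|e_j\rangle. \tag{1}$$

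Thus the only irreducible loss is due to path information in the environment. Their derivation needs three paths, equal amplitudes and product records $|m_i\rangle|e_i\rangle$, and they explicitly exclude correlated records.

Several neighbouring cases are understood. The two-path optimum is known for arbitrary records [5,6]. When the whole record is accessible, complete recovery is always possible for three paths and can fail for four [7,8]. For joint measurements on many copies, Chitambar et al. [9] gave an upper bound and showed that it is attained when the whole record is accessible. Reference [10] reports that the bound is not attained for Werner states. These works do not determine how large the loss can be for several paths and entangled records, which is the question we answer here.

We first consider one photon and the coherence measure of Ref. [4]. Each pair of paths has its own best erasure basis, and these bases can be incompatible. We obtain the exact worst case for three slits with a qubit memory. For any number of slits, we identify the optimal constant with one from dilation theory and find its order as a function of $M$ and the Schmidt rank. We also show that the guaranteed bright weight is asymptotically $2/M$ when the slits are balanced and the environment has no path information.

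We then allow joint measurements on arbitrarily many memories. These remove the additional deficit for product records. For entangled records, we determine its exact range, and show that each bit of memory–environment entanglement can cost a full bit of coherence.

Section II introduces general records and recalls the two-slit case. Sections III and IV treat three slits and $M$ slits. Section V treats joint erasure, and Sec. VI concludes.

## II. General which-path records and the two-slit eraser

All Hilbert spaces are finite dimensional, and $\log$ has base 2. Let $A$ be the memory, of dimension $d$, and let $E$ be the environment. The marked single-photon state is

$$|\Psi\rangle=\sum_{i=1}^M\sqrt{p_i}\,|i\rangle|\psi_i\rangle_{AE}, \tag{2}$$

where the records $|\psi_i\rangle$ are arbitrary unit vectors. Define

$$X_{ij}=\mathrm{Tr}_E|\psi_i\rangle\langle\psi_j|,\qquad \tau_i=\mathrm{Tr}_A|\psi_i\rangle\langle\psi_i|. \tag{3}$$

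We call the slits *balanced* if $p_i=1/M$. We call the environment *blind* if all $\tau_i$ are equal.

An eraser is any positive operator-valued measure (POVM) $\{\Pi_r\}$ on the memory. Continuous outcomes are allowed. Outcome $r$ has probability $P_r$ and prepares the photon state $\rho^{(r)}$, where

$$P_r\,\rho^{(r)}_{ij}=\sqrt{p_ip_j}\;\mathrm{Tr}(\Pi_rX_{ij}). \tag{4}$$

The normalized path coherence is $\mathcal C(\rho)=\frac1{M-1}\sum_{i\ne j}|\rho_{ij}|$ [11]. Its optimal conditional average is

$$\mathcal C^{\rm opt}=\sup_{\{\Pi_r\}}\frac2{M-1}\sum_{i<j}\sqrt{p_ip_j}\sum_r|\mathrm{Tr}(\Pi_rX_{ij})|. \tag{5}$$

The singular value decomposition and the Cauchy–Schwarz inequality give $\sum_r|\mathrm{Tr}(\Pi_rX)|\le\|X\|_1$. By Uhlmann's theorem [12], $\|X_{ij}\|_1$ equals the fidelity $F_{ij}=\|\sqrt{\tau_i}\sqrt{\tau_j}\|_1$. Hence

$$\mathcal C^{\rm opt}\le\mathcal C^{\rm env}\equiv\frac2{M-1}\sum_{i<j}\sqrt{p_ip_j}\,F_{ij}. \tag{6}$$

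For product records $F_{ij}=|\eta_{ij}|$, so Eq. (1) says that $\mathcal C^{\rm opt}=\mathcal C^{\rm env}$.

Label the $N=M(M-1)/2$ pairs $i<j$ by $l$. Choose unitaries $U_l$ with $\mathrm{Tr}(U_lX_l)=F_l$. Suppose that one POVM and numbers $|z_{lr}|\le1$ satisfy

$$\sum_rz_{lr}\Pi_r=\kappa\,U_l,\qquad l=1,\dots,N. \tag{7}$$

Then $\sum_r|\mathrm{Tr}(\Pi_rX_l)|\ge\kappa F_l$ for every pair, and so $\mathcal C^{\rm opt}\ge\kappa\,\mathcal C^{\rm env}$.

For two slits there is only one unitary, and its eigenbasis gives $\kappa=1$. This is the result of Refs. [5,6]. For more slits, the $U_l$ need not commute.

Most of our examples use unitaries $V_i$ and the maximally entangled state $|\Phi\rangle=d^{-1/2}\sum_u|u\rangle|u\rangle$:

$$|\psi_i\rangle=(V_i\otimes\mathbb 1)|\Phi\rangle,\qquad p_i=\frac1M,\qquad X_{ij}=\frac{V_iV_j^\dagger}{d}. \tag{8}$$

Here the memory starts maximally mixed, and path $i$ applies $V_i$ to it. The environment is blind, so $\mathcal C^{\rm env}=1$. The conditional state is $\rho^{(r)}_{ij}=\mathrm{Tr}(\pi V_iV_j^\dagger)/M$, with $\pi=\Pi_r/\mathrm{Tr}\,\Pi_r$.

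## III. Quantum eraser for three slits

### A. Qubit memory

**Result 1.** For three slits with arbitrary amplitudes, a qubit memory and an arbitrary environment,

$$\frac1{\sqrt3}\,\mathcal C^{\rm env}\le\mathcal C^{\rm opt}\le\mathcal C^{\rm env}. \tag{9}$$

Both constants are optimal.

To prove the lower bound, write $U_l=\alpha_l\mathbb 1+\beta_lB_l$, where $B_l$ is Hermitian, $B_l^2=\mathbb 1$ and $|\alpha_l\pm\beta_l|=1$. We use a joint measurement of the three binary observables $B_l$, at the known noise level $1/\sqrt3$ [13]. For $\epsilon\in\{\pm1\}^3$, put

$$\Pi_\epsilon=\frac1{16}\Big(\mathbb 1+\frac1{\sqrt3}\sum_l\epsilon_lB_l\Big)^2. \tag{10}$$

Expanding the square gives $\sum_\epsilon\Pi_\epsilon=\mathbb 1$ and $\sum_\epsilon\epsilon_l\Pi_\epsilon=B_l/\sqrt3$.

The number $z_{l\epsilon}=\alpha_l/\sqrt3+\epsilon_l\beta_l$ is a convex combination of $\pm\alpha_l+\epsilon_l\beta_l$, so $|z_{l\epsilon}|\le1$. These numbers solve Eq. (7) with $\kappa=1/\sqrt3$.

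For optimality, take the Pauli matrices $V_i=\sigma_i$ in Eq. (8). The three operators $X_{ij}$ are $\pm i\sigma_l/2$. Every positive $\Pi$ satisfies $\sum_l|\mathrm{Tr}(\Pi\sigma_l)|\le\sqrt3\,\mathrm{Tr}\,\Pi$, and $\sum_r\mathrm{Tr}\,\Pi_r=2$. Equation (5) therefore gives $\mathcal C^{\rm opt}\le1/\sqrt3$, although $\mathcal C^{\rm env}=1$. The upper bound in Eq. (9) is attained by identical records.

Thus three Bell states already violate the natural extension of Eq. (1).

### B. Memory of arbitrary dimension

Condition (7) is also necessary, for any number of slits.

**Result 2.** The inequality $\mathcal C^{\rm opt}\ge\kappa\,\mathcal C^{\rm env}$ holds for all states (2) with given $M$ and $d$ if and only if Eq. (7) can be solved for every $N$-tuple of $d\times d$ contractions $U_l$.

Sufficiency was shown in Sec. II. For necessity, consider the set of all tuples $(\sum_rz_{lr}\Pi_r)_{l}$. It consists of the first moments of POVMs on the closed polydisc, so it is convex and compact. If it misses $(\kappa U_l)_l$, a separating hyperplane gives matrices $Y_l$ with

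$$\sup_{\{\Pi_r\}}\sum_{l,r}|\mathrm{Tr}(\Pi_rY_l)|<\kappa\,\mathrm{Re}\sum_l\mathrm{Tr}(U_lY_l)\le\kappa\sum_l\|Y_l\|_1 .$$

For small $t>0$, the operator

$$\frac1{Md}\Big[\mathbb 1+t\sum_{i<j}\big(|i\rangle\langle j|\otimes Y_{ij}+|j\rangle\langle i|\otimes Y_{ij}^\dagger\big)\Big] \tag{11}$$

is a photon–memory state. Its purification has the form (2), with balanced slits and $X_{ij}=tY_{ij}/d$. For this state $\mathcal C^{\rm opt}<\kappa\,\mathcal C^{\rm env}$.

By Naimark's theorem, Eq. (7) says that the $\kappa U_l$ are compressions of commuting normal contractions. The best constant valid for all $d$ is therefore exactly $1/C_N$, where $C_N$ is the universal commuting dilation constant [14–16]. For three slits, the bound $C_3\le2.0243$ of Ref. [16] gives $\mathcal C^{\rm opt}\ge0.493\,\mathcal C^{\rm env}$ for every memory.

## IV. Quantum eraser for $M$ slits

### A. Guaranteed path coherence

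Let $\kappa(M,k)$ be the infimum of $\mathcal C^{\rm opt}/\mathcal C^{\rm env}$ over all states (2) with $\mathcal C^{\rm env}>0$ whose records have Schmidt rank at most $k$.

**Result 3.** For all $M\ge2$ and $k\ge1$,

$$\max\Big\{\frac1{\sqrt{M(M-1)}},\frac{\pi}{8\sqrt k}\Big\}\le\kappa(M,k)\le600\,\max\Big\{\frac1M,\frac1{\sqrt k}\Big\}. \tag{12}$$

The upper bound holds already for balanced slits and a blind environment.

*First lower bound.* This follows from Result 2 and Passer's inequality $C_N\le\sqrt{2N}$ [14]. An explicit measurement is as follows. For $z\in\{\pm1,\pm i\}^N$, put

$$\Pi_z=\frac1{2\cdot4^N}\Big[\mathbb 1+\frac1{\sqrt{2N}}\sum_l\big(\bar z_lU_l+z_lU_l^\dagger\big)\Big]^2. \tag{13}$$

Both $z_l$ and $z_l^2$ average to zero. Hence $\sum_z\Pi_z=\mathbb 1$ and $\sum_zz_l\Pi_z=U_l/\sqrt{2N}$.

*Second lower bound.* We use the POVM $|g\rangle\langle g|$, where $g$ is a standard complex Gaussian vector. Estimates of this type are familiar from state discrimination [17].

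Let $a,b$ be independent copies of $g$. Then $g_\phi=(a+e^{i\phi}b)/\sqrt2$ has the same law as $g$, and

$$\langle a|X|b\rangle=2\int_0^{2\pi}e^{-i\phi}\langle g_\phi|X|g_\phi\rangle\,\frac{d\phi}{2\pi}.$$

If $s_u$ are the singular values of $X$, it follows that

$$2\,\mathbb E|\langle g|X|g\rangle|\ge\mathbb E|\langle a|X|b\rangle|=\frac{\sqrt\pi}2\,\mathbb E\sqrt{\sum_us_u^2|b_u|^2}\ge\frac\pi4\|X\|_2. \tag{14}$$

The last step uses $\sqrt{\sum_u s_u^2|b_u|^2}\ge\sum_u s_u^2|b_u|/\|X\|_2$ and $\mathbb E|b_u|=\sqrt\pi/2$. Each $X_{ij}$ has rank at most $k$, so $\|X_{ij}\|_2\ge F_{ij}/\sqrt k$. This proves the bound.

*Upper bound.* We use a net argument of the kind introduced for randomizing maps [18]. We claim that for $m\ge2$ and $d=m^2$ there are unitaries $V_1,\dots,V_m$ such that

$$\sum_{a\ne b}|\langle s|V_aV_b^\dagger|s\rangle|\le37m\quad\text{for every unit vector }s. \tag{15}$$

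Draw the $V_a$ independently from the Haar measure. Fix $s$, and fix a Hermitian $m\times m$ matrix $z$ with zero diagonal and all other entries in $\{\pm1,\pm i\}$. Put $G_z=\sum_{a\neq b}z_{ab}V_aV_b^\dagger$ and $Q=\langle s|G_z|s\rangle$.

The vectors $x_a=V_a^\dagger s$ are independent and uniform on the sphere. Multiply them by independent radii to obtain standard Gaussian vectors $g_a$. The mean radius is $\bar r=\Gamma(d+\frac12)/\Gamma(d)$, and log-convexity of $\Gamma$ gives $\bar r^2\ge d-\frac12\ge7d/8$.

The average of $\sum z_{ab}\langle g_a|g_b\rangle$ over the radii is $\bar r^2Q$. Jensen's inequality and a Gaussian integral then give

$$\mathbb E\exp\Big(\frac{\bar r^2Q}{2m}\Big)\le\det\Big(\mathbb 1-\frac z{2m}\Big)^{-d}\le e^{d/4}. \tag{16}$$

Here we used $\mathrm{Tr}\,z=0$, $\|z\|_2\le m$, and $-\ln(1-y)\le y+y^2$ for $|y|\le\frac12$. By Markov's inequality, $\Pr(Q>13m)\le e^{-87d/16}$.

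There are at most $2^d$ matrices $z$, and the unit sphere has a $\frac14$-net with at most $9^{2d}$ points. Since $162<e^{87/16}$, some choice of the $V_a$ has $Q\le13m$ for every $z$ and every point of the net.

The family of matrices is closed under $z\to-z$. The norm of a Hermitian operator is at most twice its largest absolute expectation value on a $\frac14$-net. Hence $\|G_z\|\le26m$ for all $z$. For any given $s$, a suitable $z$ makes $Q$ at least $1/\sqrt2$ times the left side of Eq. (15). This proves the claim.

Now take $m=\min\{M,\lfloor\sqrt k\rfloor\}$. If $m=1$, the upper bound in Eq. (12) is trivial. Otherwise assign the $m$ unitaries to the $M$ paths in Eq. (8), using each at most $\lceil M/m\rceil\le 2M/m$ times. The Schmidt rank is $m^2\le k$.

In the sum $\sum_{i\ne j}|\mathrm{Tr}(\pi V_iV_j^\dagger)|$, pairs with the same unitary contribute at most $M^2/m$. By Eq. (15) and convexity, the other pairs contribute at most $148M^2/m$. Dividing by $M(M-1)\ge M^2/2$ gives $\mathcal C^{\rm opt}\le298/m$. Since $m\ge\frac12\min\{M,\sqrt k\}$, Eq. (12) follows.

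### B. Bright weight after postselection

For $M$ slits, the detector couples to the bright state $|B_z\rangle=M^{-1/2}\sum_iz_i|i\rangle$, where $|z_i|=1$. The orthogonal complement is the dark subspace. Let $W^{\rm opt}$ be the largest average bright weight $\sum_rP_r\langle B_{z(r)}|\rho^{(r)}|B_{z(r)}\rangle$, with the phases chosen freely for each outcome.

**Result 4.** Over all balanced states with a blind environment,

$$\frac2M-\frac1{M^2}\le\inf W^{\rm opt}\le\frac2M. \tag{17}$$

For a blind environment, $|\psi_i\rangle=(V_i\otimes\mathbb 1)|\psi_1\rangle$ for some unitaries $V_i$. Put $K_z=\sum_i\bar z_iV_i$. An effect $\Pi$ combined with phases $z$ contributes $\mathrm{Tr}(\Pi K_zX_{11}K_z^\dagger)/M^2$ to the average bright weight.

Choose the POVM $\Pi_z=K_zK_z^\dagger/(4^MM)$, with $z\in\{\pm1,\pm i\}^M$. In the average of $(K_z^\dagger K_z)^2$, a term $V_i^\dagger V_jV_k^\dagger V_l$ survives only if $i=j$ and $k=l$, or if $i=l$ and $j=k$. There are $2M^2-M$ such terms, and each equals $\mathbb 1$. The average bright weight is therefore $(2M^2-M)/M^3$.

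For the upper bound, take pairwise anticommuting Hermitian unitaries in Eq. (8). Then $K_zK_z^\dagger+K_z^\dagger K_z=2M\mathbb 1$ for all phases. Every conditional bright weight $\mathrm{Tr}(\pi K_zK_z^\dagger)/M^2$ is thus at most $2/M$.

With these records, the photon has dark weight at least $1-2/M$ at every detector position and in every postselected subensemble.

## V. Joint erasure of many memories

### A. Recoverable coherence rate

Let $n$ photons be marked independently, and let the eraser measure all $n$ memories together. The appropriate measure is now the relative entropy of coherence,

$$C_{\rm rel}(\rho)=S(\mathrm{diag}\,\rho)-S(\rho).$$

It is convex and additive, and it equals the rate at which balanced two-path superpositions can be distilled by incoherent operations [19]. Define

$$R=\lim_{n\to\infty}\frac1n\sup_{\{\Pi_r\}\text{ on }A^n}\sum_rP_r\,C_{\rm rel}(\rho^{(r)}). \tag{18}$$

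The limit exists by superadditivity. We compare $R$ with three single-photon quantities:

$$H=-\sum_ip_i\log p_i,\qquad \mathcal E=\sum_ip_iS(\tau_i),\qquad \chi=S\Big(\sum_ip_i\tau_i\Big)-\mathcal E. \tag{19}$$

Here $H$ is the coherence of the unmarked photon and $\mathcal E$ is the mean entanglement of the records. The Holevo quantity $\chi$ is the path information in the environment.

**Result 5 (main result).** The closure of the set of quadruples $(H,\chi,\mathcal E,R)$, taken over all $M$, all amplitudes and all records, is exactly the region

$$0\le\chi\le H,\qquad\mathcal E\ge0,\qquad\max\{0,\,H-\chi-\mathcal E\}\le R\le H-\chi. \tag{20}$$

The upper bound on $R$ is that of Ref. [9]. The lower bound adapts the random-measurement argument for assisted entanglement [20]. The new content is that no further constraint exists. We first derive the two bounds.

Refining a POVM cannot lower the average coherence, so we may take it to have rank one. Let $\mathsf x$ be the string of paths and $\mathsf r$ the outcome. Given $\mathsf r$, the photons and the environment are jointly pure. Given both $\mathsf r$ and $\mathsf x$, the environment is pure. Hence

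$$\sum_rP_r\,C_{\rm rel}(\rho^{(r)})=S(\mathsf x|\mathsf r)-S(E^n|\mathsf r)=S(\mathsf x|E^n\mathsf r). \tag{21}$$

By strong subadditivity, the last expression is at most $S(\mathsf x|E^n)=n(H-\chi)$.

For the lower bound, use the uniform POVM $D|s\rangle\langle s|\,ds$, with $D=d^n$. For any memory state $\varrho$, the outcome density $f(s)=D\langle s|\varrho|s\rangle$ obeys

$$\int f\log f\,ds\le\log\int f^2\,ds=\log\frac{D(1+\mathrm{Tr}\varrho^2)}{D+1}\le1 .$$

The mutual information of $\mathsf x$ and $\mathsf r$ is therefore at most one bit, so $S(\mathsf x|\mathsf r)\ge nH-1$. Also $S(E^n|\mathsf r)\le S(E^n)=n(\chi+\mathcal E)$. Equation (21) now gives $R\ge H-\chi-\mathcal E$.

### B. Records that return exactly one bit

We need a bound that holds for every joint measurement. Suppose that the slits are balanced, that $X_{ii}=\mathbb 1/d$, and that $\mathrm{Tr}X_{ij}=0$ for $i\ne j$. Suppose also that the Gram matrix $d\,\mathrm{Tr}(X_{ij}^\dagger X_{kl})$, indexed by ordered pairs of distinct paths, has norm at most $\Lambda\le M$. Then, for every $n$ and every outcome,

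$$C_{\rm rel}(\rho^{(r)})\le n\log\Big[1+\frac{\Lambda(d-1)}M\Big]. \tag{22}$$

The derivation follows the output-purity method of Refs. [21,22], which was recently combined with difference sets to compute channel capacities [23].

By Eq. (4), $\rho^{(r)}=\mathcal N^{\otimes n}(\pi)$, where $\pi=\Pi_r/\mathrm{Tr}\,\Pi_r$ and $\mathcal N(Y)_{ij}=d\,\mathrm{Tr}(YX_{ij})/M$. Applying the Gram bound to the traceless part of any matrix $Y$ gives

$$d^2\sum_{i\ne j}|\mathrm{Tr}(YX_{ij})|^2\le\Lambda\big(d\|Y\|_2^2-|\mathrm{Tr}\,Y|^2\big).$$

Adding the diagonal terms, we obtain

$$M\|\mathcal N(Y)\|_2^2\le\Big(1-\frac\Lambda M\Big)|\mathrm{Tr}\,Y|^2+\frac{\Lambda d}M\|Y\|_2^2. \tag{23}$$

An inequality between positive semidefinite quadratic forms is preserved under tensor powers. Let $\pi_T$ be the marginal of $\pi$ on a subset $T$ of the memories. Then

$$M^n\,\mathrm{Tr}\big[(\rho^{(r)})^2\big]\le\sum_T\Big(1-\frac\Lambda M\Big)^{n-|T|}\Big(\frac{\Lambda d}M\Big)^{|T|}\mathrm{Tr}\,\pi_T^2\le\Big[1+\frac{\Lambda(d-1)}M\Big]^n .$$

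The diagonal of $\rho^{(r)}$ is uniform, and $S(\rho)\ge-\log\mathrm{Tr}\rho^2$. This proves Eq. (22).

Now let $q$ be an odd prime, $d=q$ and $\zeta=e^{2\pi i/q}$. In Eq. (8), label the paths by residues $a$ modulo $q$, and take

$$V_a|u\rangle=\zeta^{a^2u}\,|u+a\rangle. \tag{24}$$

**Result 6.** With the $M=q-1$ paths $a\ne0$, these records have $H=\log M$, $\chi=0$, $\mathcal E=\log q$ and

$$R=1. \tag{25}$$

No outcome of any joint measurement, however unlikely, gives more than one bit per photon.

Up to a phase, $V_aV_b^\dagger$ is the Weyl operator with shift $a-b$ and phase gradient $a^2-b^2$. For $a\ne b$, these two numbers determine $a+b$, and hence both $a$ and $b$. This is the Sidon property of the parabola [24].

Distinct Weyl operators are orthogonal, and the nontrivial ones are traceless. Thus $\Lambda=1$, and Eq. (22) gives $C_{\rm rel}(\rho^{(r)})\le n$.

To attain the bound, measure each memory in the Fourier basis $|f_t\rangle=q^{-1/2}\sum_u\zeta^{tu}|u\rangle$. We have

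$$\langle f_t|V_aV_b^\dagger|f_t\rangle=\zeta^{t(b-a)}\,\delta_{a^2,b^2}.$$

The conditional state is a direct sum of balanced pure states on the pairs of paths $\{a,-a\}$. Its coherence is exactly one bit, which proves Result 6.

The same bound applies to any $M$ distinct residues and gives $R\le\log[1+(q-1)/M]$. By Bertrand's postulate, every $M$ therefore admits blind, balanced records with $R<\log3$. For three slits and a qutrit memory, it gives $R\le\log(5/3)$, whereas $H-\chi=\log3$.

### C. The attainable region

We now complete the proof of Result 5. Fix $L\ge0$, take $q$ large and put $\varepsilon=L/\log q$. Give the paths of Result 6 total probability $\varepsilon$. Add one path of probability $1-\varepsilon$ with record $|\emptyset\rangle_A|\emptyset\rangle_E$, where $|\emptyset\rangle$ is a new orthogonal level in each system.

The operators $X_{ij}$ between the new path and the old ones vanish. Every conditional $n$-photon state is therefore a direct sum over the sets $T$ of photons that take the old paths. Each normalized block is a conditional state of $|T|$ photons with the records (24), so its coherence is at most $|T|$.

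The coherence of a direct sum is the weighted mean of the coherences of its blocks. Averaged over outcomes, $|T|$ has mean $n\varepsilon$. With $h$ the binary entropy, we obtain

$$H=h(\varepsilon)+\varepsilon\log(q-1),\qquad\chi=h(\varepsilon),\qquad\mathcal E=L,\qquad R\le\varepsilon. \tag{26}$$

As $q\to\infty$, this quadruple tends to $(L,0,L,0)$.

Take any point $(H_0,\chi_0,\mathcal E_0,R_0)$ of the region (20). Put $L=H_0-\chi_0-R_0$, so that $0\le L\le\mathcal E_0$. Form the tensor product of four marked states:

1. An unmarked state of path entropy $R_0$.
2. A state of path entropy $\chi_0$, with orthogonal environment records and no memory.
3. A single path whose record has entanglement $\mathcal E_0-L$.
4. The state of Eq. (26).

The product again has the form (2), and $H$, $\chi$ and $\mathcal E$ add.

The first two factors have no memory. Every outcome leaves them with coherences $R_0$ and $0$. The memory of the third factor is uncorrelated with the rest of the photon–memory system, so it only acts as an ancilla for a POVM on the fourth.

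The total rate therefore lies between $R_0$ and $R_0+\varepsilon$. Letting $q\to\infty$ gives the chosen point, which proves Result 5.

### D. Limiting cases

Let $\rho_p$ be the unconditioned photon state. The coherence lost by marking splits into three nonnegative parts:

$$H-C_{\rm rel}(\rho_p)=\big[R-C_{\rm rel}(\rho_p)\big]+\chi+L,\qquad L=H-\chi-R. \tag{27}$$

The first two are the entropic counterparts of the recoverable and irreducible parts in Ref. [4]. The third is coherence that the environment's path information does not account for, but that no memory measurement returns. By Result 5, its sharp range is $0\le L\le\min\{H-\chi,\mathcal E\}$.

1. *Product records.* If $\mathcal E=0$, then $R=H-\chi$ for any number of slits and any amplitudes.

2. *All Weyl operators.* Use all $M=d^2$ Weyl operators in Eq. (8). Then $\Lambda=M$, and Eqs. (20) and (22) give $R=\log d=H-\mathcal E$. Balanced slits thus attain the lower bound exactly.

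3. *Almost blind environment.* Attach an extra environment state $|e_a\rangle$ to each record of Result 6. Random sign vectors in dimension $\lceil4\ln^2M\rceil$ satisfy $|\eta_{ab}|^2\le1/\ln M$ for all $a\ne b$ with positive probability, by Hoeffding's inequality. Then $\Lambda\le1/\ln M$, so $R\le\log(1+1/\ln M)\to0$. The slits are balanced, and $\chi\le2\log\log M+O(1)$.

These limits apply to the eraser as usually defined, in which the memory measurement does not depend on the photons. That restriction matters, as it does for retrocorrectable channels [25].

To see this, use all $q$ residues in Eq. (24), so that $R<1$. Take two photons and measure only the sum $c$ of their path labels. This measurement is diagonal in the path basis, so it creates no coherence. The remaining markers $T_a=V_a\otimes V_{c-a}$ obey

$$T_aT_b=\zeta^{\varphi(a)-\varphi(b)}\,T_bT_a,\qquad\varphi(a)=ca(a-c),$$

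which follows from $V_aV_b=\zeta^{ab(a-b)}V_bV_a$. The operators $T_aT_0^\dagger$ therefore commute. Once $c$ is communicated, a measurement in their common eigenbasis leaves a balanced pure superposition of $q$ path pairs. Feedback thus raises the rate from less than one bit to at least $\frac12\log q$.

## VI. Conclusion

We extended the analysis of the quantum eraser from three balanced slits with product records to arbitrary slits, amplitudes and records. For one photon, the guaranteed fraction of the coherence allowed by the environment is $1/\sqrt3$ for three slits and a qubit memory. In general it has order $\max\{1/M,1/\sqrt k\}$. Even with a blind environment, the photon can retain dark weight $1-2/M$ after any erasure.

For joint erasure, we determined the exact region relating the recoverable rate to the path entropy, the leaked path information and the entanglement of the records. Explicit records leave the environment blind and yet limit the eraser to one bit per photon, for arbitrarily many slits.

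Two questions remain. The three-slit constant for an unrestricted memory equals $1/C_3$, whose exact value is unknown. We also do not know whether $R$ can tend to zero when the slits are exactly balanced and the environment is exactly blind.
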